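\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\du}{\mathbin{\dot{\cup}}}

\title{A Short Proof of the Isomorphism Dichotomy\\ for Two Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schweitzer showed that, with finitely many exceptions, graph isomorphism on a class defined by two forbidden induced subgraphs is polynomial-time solvable or isomorphism complete. We give a considerably shorter proof. First, we replace the group-theoretic algorithm for bounded generalized color valence by a combinatorial reduction to graphs of bounded degree. Second, we replace colored modules and decomposition functors by the classical split decomposition. This settles the most laborious case, triangle-free graphs without an induced broom, in a few lines. Third, we observe that all tractable cases with a forbidden clique can be handled by one algorithm.
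\end{abstract}

\section{Introduction}

The graph isomorphism problem is to decide whether two given graphs differ only in the names of their vertices. A graph class is \emph{isomorphism complete} if the general problem reduces in polynomial time to its restriction to the class. A graph is \emph{$(H_1,\dots,H_r)$-free} if none of the $H_i$ is an induced subgraph of it.

Kratsch and Schweitzer~\cite{KS} began to classify the complexity of isomorphism on $(H_1,H_2)$-free graphs. Up to complementation and finitely many pairs, their work leaves the case in which one of the two graphs is complete. Schweitzer~\cite{S} resolved this case, again up to finitely many pairs, and so obtained a dichotomy. We reprove it in the following explicit form.

\begin{theorem}\label{thm:main}
If $H_1$ or $H_2$ has at least eight vertices, then graph isomorphism on $(H_1,H_2)$-free graphs is polynomial-time solvable or isomorphism complete. In particular, this alternative holds for all but finitely many classes defined by two forbidden induced subgraphs.
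\end{theorem}

\emph{Contribution.}
The difficulty of the theorem lies in four infinite families of classes, for which polynomial-time algorithms are needed. We simplify their treatment in three ways.

Firstly, the proof in~\cite{S} rests on an algorithm for graphs of bounded generalized color valence, which computes a sequence of permutation groups acting on congruence classes of modules. We obtain what is needed from two graph constructions, a product and a tree, followed by calls to Luks' algorithm for bounded degree. No group appears in our arguments.

Secondly, the longest structural arguments in~\cite{S} concern triangle-free graphs without an induced broom. They use a theory of colored modules and decomposition functors developed for the purpose. We show instead that in such a graph a large induced double star forces a split. Cunningham's decomposition is then the only decomposition needed for any of the four families.

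Thirdly, we isolate one property, tameness, that suffices for an isomorphism test. In each family, every graph without a split is tame, or else reduces to an earlier family by a bipartite complementation. The final case distinction is also shorter: for triangle-free graphs it comes down to counting edges.

As in~\cite{S}, the pairs that do not reduce to a forbidden clique are taken from the earlier paper~\cite{KS}. The other results we quote are classical and are stated in Section~\ref{sec:prelim}. No result of~\cite{S} is assumed.

\emph{Related work.}
For a single forbidden graph the dichotomy is recorded by Booth and Colbourn~\cite{BC}. For two graphs, Bonamy et al.~\cite{BBDJPP} later reduced the number of open pairs to six, using among other things the algorithm of Grohe and Schweitzer~\cite{GS} for bounded clique-width. The bound of eight vertices in Theorem~\ref{thm:main} also follows from their classification. That classification builds on the algorithms of~\cite{S} for the infinite families and does not replace them.

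The closest work is~\cite{S} itself, and we keep several of its ideas. The four tractable families are the ones found there. The hardness statements of Section~\ref{sec:hard} are from~\cite{KS,S}, and our constructions are variants of the path encodings of~\cite{S}. Also adapted from~\cite{S} are the counting argument and the induction in Section~\ref{sec:tame}, the fork case of Lemma~\ref{lem:broom}, the argument for $P_5$ in Section~\ref{sec:p5}, and the division into cases in Section~\ref{sec:triangle}.

Treating small color classes one at a time is familiar from hypergraph isomorphism (see~\cite{Miller,ADKT}), and equivalence relations like those in Section~\ref{sec:thin} drive the group computation in~\cite{S}. The split decomposition has been used to test isomorphism of circle graphs~\cite{Hsu,KKZ} and of distance-hereditary graphs~\cite{GP}. Lemma~\ref{lem:split} is the standard argument from that setting.

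\emph{Structure of the paper.}
After the preliminaries (Section~\ref{sec:prelim}) we prove the hardness results (Section~\ref{sec:hard}). We then develop the algorithm (Sections~\ref{sec:split}--\ref{sec:tame}) and apply it to the four families (Sections~\ref{sec:tame}--\ref{sec:triangle}). Section~\ref{sec:cases} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $H\le G$ if $G$ contains $H$ as an induced subgraph, $G\du H$ for a disjoint union, and $2G$ for $G\du G$. Two disjoint vertex sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. The \emph{bipartite complement} of a graph with a given bipartition is obtained by exchanging the edges and non-edges between the two sides. A \emph{forest of subdivided stars} is a forest in which each component has at most one vertex of degree at least~$3$.

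Take a star $K_{1,t}$ with center $h$. Attaching a path $hx_1x_2$ gives the \emph{fork} $F_t$, and attaching a path $hx_1x_2x_3$ gives the \emph{broom} $B_t$. In~\cite{S} these are called $H(1,t,0)$ and $H(1,0,t,0)$. The \emph{paw} is a triangle with a pendant edge.

Colorings $\chi$ of the vertices need not be proper, and isomorphisms must preserve colors. To \emph{individualize} a vertex is to give it a new color. \emph{Color refinement} computes in polynomial time an isomorphism-invariant refinement of a coloring that is \emph{stable}: vertices of the same color have equally many neighbors in each color class.

\begin{theorem}[Luks~\cite{Luks}]\label{thm:luks}
Isomorphism of colored graphs of bounded degree can be decided in polynomial time.
\end{theorem}

We use it in the following well-known form (compare~\cite{BL}).

\begin{corollary}\label{cor:valence}
For fixed $k$, isomorphism can be decided in polynomial time for colored graphs in which every vertex has at most $k$ neighbors in each color class.
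\end{corollary}

\begin{proof}
Number the colors of the two inputs $1,\dots,c$. Replace each vertex $v$ by a path $v_1\dots v_c$, where $v_i$ has color $(\chi(v),i)$, and replace each edge $vw$ by the edge $v_{\chi(w)}w_{\chi(v)}$. All degrees are now at most $k+2$. The colors of its ends tell whether an edge belongs to one of the paths, so the original graph can be recovered.
\end{proof}

A \emph{split} of a graph is a partition of its vertices into sets $M,M'$ of size at least~$2$ such that all vertices of $M'$ with a neighbor in $M$ have the same neighbors in $M$. A connected graph without a split is \emph{prime}.

\begin{theorem}[Cunningham~\cite{Cun}, in the formulation of~\cite{GP}]\label{thm:cun}
For every connected graph $G$ with at least three vertices one can compute in polynomial time a tree with leaf set $V(G)$, in which each inner node $p$ is labeled by a graph $G_p$ whose vertices are the tree edges at $p$, such that the following hold.
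\begin{enumerate}
\item Two vertices are adjacent in $G$ if and only if, at each inner node $p$ of the tree path between them, the two path edges are adjacent in $G_p$.
\item Each $G_p$ is prime, complete or a star, and $G_p\le G$.
\item Every isomorphism between two graphs extends to an isomorphism of their labeled trees.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bacs\'o and Tuza~\cite{BT}]\label{thm:bt}
Every connected $P_5$-free graph has a dominating set that induces a clique or a $P_3$.
\end{theorem}

\begin{theorem}[Olariu~\cite{Ol}]\label{thm:paw}
Every connected paw-free graph is triangle-free or complete multipartite.
\end{theorem}

A graph is \emph{basic} if it or its complement is a complete graph or the paw.

\begin{theorem}[Kratsch and Schweitzer~\cite{KS}]\label{thm:ks}
If neither $H_1$ nor $H_2$ is basic and one of them has at least eight vertices, then isomorphism of $(H_1,H_2)$-free graphs is polynomial-time solvable or isomorphism complete.
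\end{theorem}

\section{Reductions and isomorphism-complete classes}\label{sec:hard}

All hardness results we need come from one construction. Given a graph $\Gamma$, let $\Sigma$ be obtained by subdividing every edge $r$ times. The \emph{depth} of a vertex of $\Sigma$ is its distance from $V(\Gamma)$. Given a function $f$ on the depths, assign each vertex of depth $d$ the \emph{label} $f(d)$. Let $\Gamma^{r,f}$ arise from $\Sigma$ by exchanging adjacency and non-adjacency for all pairs of vertices with different labels.

\begin{lemma}\label{lem:flip}
For fixed $r\ge1$ and $f$, the class of all graphs $\Gamma^{r,f}$ is isomorphism complete.
\end{lemma}

\begin{proof}
Take two nonempty graphs of equal order and add three universal vertices to each, so that both have $n$ vertices and minimum degree at least~$3$. Then replace each by $2n+1$ disjoint copies of itself. These steps preserve isomorphism and non-isomorphism. It suffices to recover either resulting graph $\Gamma$ from $\Gamma^{r,f}$ and $n$.

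All degrees in $\Sigma$ are less than $n$, and each label that occurs does so more than $2n$ times. In $\Gamma^{r,f}$, the neighborhood of a vertex differs from the set of vertices with other labels in fewer than $n$ elements. Hence two vertices have the same label if and only if their neighborhoods differ in fewer than $2n$ elements. This determines $\Sigma$, and $V(\Gamma)$ is the set of vertices of degree at least~$3$ in~$\Sigma$.
\end{proof}

\begin{theorem}\label{thm:hard}
The following classes are isomorphism complete:
\begin{enumerate}
\item[(a)] the $(H,K_3)$-free graphs, unless both $H$ and its bipartite complement with respect to some bipartition are forests of subdivided stars;
\item[(b)] the $(P_4\du K_1,\ 2K_2\du K_1,\ K_4)$-free graphs;
\item[(c)] the $(B_2,K_5)$-free graphs;
\item[(d)] the $(B_3,K_4)$-free graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we choose $r$ and $f$ so that all graphs $\Gamma^{r,f}$ lie in the class.

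(a) Let $r\ge |V(H)|$ be odd. Then $\Sigma$ is bipartite according to the parity of the depth, and its induced subgraphs on at most $r$ vertices are forests of subdivided stars. A constant $f$ yields $\Sigma$, and $f(d)=d\bmod 2$ yields the bipartite complement of $\Sigma$. If $H$ is not of the excepted kind, one of these two choices avoids $H$ for all $\Gamma$.

(b) Let $r=5$ and $f(d)=d\bmod 3$. The graph $\Gamma^{r,f}$ is tripartite and hence $K_4$-free. Its complement is $\Sigma$ with the three label classes turned into cliques. We must show that in this complement no neighborhood contains an induced $P_4$ or $C_4$. The neighborhood of a vertex of depth $0$ or $3$ is a disjoint union of two cliques. If a vertex has depth $1$ or $2$, then its $\Sigma$-neighbor of depth $2$ or $1$, respectively, is isolated in its neighborhood, and the rest of the neighborhood is a clique with one additional vertex. Neither kind of graph contains an induced $P_4$ or $C_4$.

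(c) and (d). Let $r=4$ for (c) and $r=3$ for (d). Use one label for the set $A$ of vertices of depth at most $1$ and another for the set $C$ of vertices of depth $2$. Then $A$ induces a disjoint union of stars, and $C$ induces a matching if $r=4$ and is independent if $r=3$. So the clique number is at most $4$ or $3$, respectively. Consider an induced broom with $a$ vertices in $A$ and $c$ vertices in $C$. It contains $P_4$, so $a,c\ge1$. Each vertex of $A$ has at most one non-neighbor in $C$, so the broom has at least $a(c-1)$ edges.

If $r=4$, each vertex of $C$ also has just one non-neighbor in $A$, so by symmetry we may assume $a\le c$. The broom $B_2$ has six vertices, five edges and maximum degree $3$. But $a=1$ gives a vertex of degree at least $4$, and $a\in\{2,3\}$ gives at least six edges.

If $r=3$, each vertex of $C$ has two non-neighbors in $A$, and these are non-adjacent. The broom $B_3$ has seven vertices, six edges and degrees $4,2,2,1,1,1,1$. But $c=6$ gives a vertex of degree at least $5$, each $c\in\{3,4,5\}$ gives at least eight edges, and $c=2$ gives two vertices of degree at least $3$. If $c=1$, the vertex in $C$ must be the center $h$, which is impossible because its non-neighbors $x_2,x_3$ are adjacent.
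\end{proof}

\section{Split decomposition}\label{sec:split}

In this section we recall why it suffices to consider prime graphs.

\begin{lemma}\label{lem:split}
Let $\mathcal C$ be a class closed under taking induced subgraphs. If isomorphism of colored prime graphs in $\mathcal C$ can be decided in polynomial time, then so can isomorphism of all colored graphs in $\mathcal C$.
\end{lemma}

\begin{proof}
By comparing components we may assume that the inputs are connected and have at least three vertices. By Theorem~\ref{thm:cun}, we have to decide whether their labeled trees admit an isomorphism preserving the colors of the leaves. Root the first tree at a leaf, and try each leaf of the same color as the root of the second.

We sort the subtrees of both trees into isomorphism classes from the bottom up. Leaves are sorted by color. For an inner node $p$, color the vertices of $G_p$ as follows: the edge to the parent gets a special color, and the edge to a child gets the number of the class of that child's subtree. The subtrees at $p$ and $q$ are isomorphic if and only if the colored graphs $G_p$ and $G_q$ are. Each of these graphs is complete, a star, or a prime graph in $\mathcal C$, and only polynomially many comparisons are made.
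\end{proof}

\section{Small color classes}\label{sec:thin}

In this section we extend Corollary~\ref{cor:valence} by allowing arbitrary neighborhoods for vertices in small color classes. This takes the place of the theorem on generalized color valence in~\cite{S}.

\begin{definition}
A \emph{$k$-thin graph} is a colored graph whose vertex set is partitioned into sets $U$ and $W$, the color of a vertex indicating its part, such that each color class in $U$ has size at most $k$ and each vertex of $W$ has at most $k$ neighbors in each color class.
\end{definition}

If $W$ is connected, we can give each of its vertices a private copy of $U$. Connectivity forces an isomorphism to treat all copies alike.

\begin{lemma}\label{lem:product}
For fixed $k$, isomorphism can be decided in polynomial time for $k$-thin graphs $G$ in which $G[W]$ is nonempty and connected.
\end{lemma}

\begin{proof}
Construct $G^*$ from $G[W]$ as follows. For each $w\in W$ add a copy of $G[U]$ on the vertex set $\{w\}\times U$ and make $w$ complete to it. For each edge $ww'$ of $G[W]$ and each $u\in U$ join $(w,u)$ to $(w',u)$. Color $(w,u)$ by the triple consisting of $\chi(w)$, $\chi(u)$ and a bit recording whether $wu\in E(G)$. In $G^*$ every vertex has at most $2k$ neighbors in each color class, so Corollary~\ref{cor:valence} applies.

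Clearly $G_1\cong G_2$ implies $G_1^*\cong G_2^*$. Conversely, an isomorphism from $G_1^*$ to $G_2^*$ restricts to an isomorphism $\phi$ between the parts $W$. It maps the copy at $w$ to the copy at $\phi(w)$ by some isomorphism $\psi_w$ between the parts $U$. For adjacent $w,w'$, the matching between their copies forces $\psi_w=\psi_{w'}$. So all $\psi_w$ are the same map $\psi$. The recorded bits show that $\phi\cup\psi$ is an isomorphism from $G_1$ to $G_2$.
\end{proof}

In general we make $W$ connected by hanging its components from a canonical tree.

\begin{theorem}\label{thm:thin}
For fixed $k$, isomorphism of $k$-thin graphs can be decided in polynomial time.
\end{theorem}

\begin{proof}
We may assume that the two inputs use the same colors on $U$, and we order these colors. Let $G$ be either input and let $U_1,\dots,U_m$ be its color classes in $U$. For $v\in W$, let $G_v$ be the subgraph induced by $U$ and the component of $v$ in $G[W]$, with a mark added to the color of $v$. For $0\le i\le m$, write $v\equiv_i v'$ if some isomorphism from $G_v$ to $G_{v'}$ fixes $U_1\cup\dots\cup U_i$ pointwise. Lemma~\ref{lem:product} decides this once the vertices to be fixed are individualized.

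Each class of $\equiv_{i-1}$ splits into at most $k!$ classes of $\equiv_i$. Indeed, fix a vertex $v_0$ in the class. If isomorphisms witnessing $v_0\equiv_{i-1}v$ and $v_0\equiv_{i-1}v'$ induce the same permutation of $U_i$, then composing one with the inverse of the other shows $v\equiv_i v'$.

We construct a graph $\widehat G$ from $G[U]$ in two steps.
\begin{enumerate}
\item Add a rooted tree. The children of the root are the $\equiv_0$-classes, and the children of an $\equiv_{i-1}$-class are the $\equiv_i$-classes contained in it. The nodes get new colors indicating their level. In addition, the color of an $\equiv_0$-class records the isomorphism type of $G_v$ for its members $v$, and the color of an $\equiv_m$-class records its size. The types are numbered consistently for the two inputs using Lemma~\ref{lem:product}.
\item For each $\equiv_m$-class $X$ choose $v\in X$ and add a new copy of $G_v-U$, attached to $U$ as in $G_v$. Join its marked vertex to the node $X$.
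\end{enumerate}
The children of the root have distinct colors, and every other node has at most $k!$ children. Hence $\widehat G$ is $k!$-thin with the same part $U$, and $\widehat G-U$ is nonempty and connected. By Lemma~\ref{lem:product} it remains to show that $G_1\cong G_2$ if and only if $\widehat G_1\cong\widehat G_2$.

The choice of $v\in X$ affects $\widehat G$ only up to isomorphism, by the definition of $\equiv_m$, and no other choices are made. This proves one direction. For the other, take an isomorphism from $\widehat G_1$ to $\widehat G_2$ and use it to identify the two parts $U$. Call two components of $G_1-U$ or $G_2-U$ \emph{alike} if some isomorphism between them preserves all adjacencies to $U$. The given isomorphism matches each $\equiv_m$-class $X_1$ of $G_1$ with an $\equiv_m$-class $X_2$ of $G_2$ of the same size, and all components meeting $X_1$ or $X_2$ are alike. Thus the components of any one kind cover equally many vertices in $G_1$ and in $G_2$, and so they are equally numerous. Mapping them to each other extends the identity on $U$ to an isomorphism from $G_1$ to $G_2$.
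\end{proof}

\section{Color refinement and tame graphs}\label{sec:tame}

In this section we describe the property that all our applications establish. For $S\subseteq V(G)$, the \emph{$S$-classes} are the classes into which $V(G)\setminus S$ falls when vertices are grouped by their neighborhood in $S$. There are at most $2^{|S|}$ of them.

\begin{definition}
A graph is \emph{$k$-tame} if it has a set $S$ of at most $k$ vertices such that
\begin{enumerate}
\item[(T1)] each $S$-class induces a graph of maximum degree less than $k$, and
\item[(T2)] no induced $2K_{1,k}$ has both centers in one $S$-class and all leaves in one $S$-class.
\end{enumerate}
\end{definition}

Each requirement gets weaker as $k$ grows, so the three bounds may be established separately.

\begin{theorem}\label{thm:tame}
For fixed $k$, one can decide in polynomial time whether a colored $k$-tame graph $G_1$ is isomorphic to a given colored graph $G_2$.
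\end{theorem}

\begin{proof}
Find a suitable set $S$ in $G_1$ by exhaustive search, and try all injections of $S$ into $V(G_2)$. Individualize $S$ and its image correspondingly, and apply color refinement to $G_1\du G_2$. Discard the injection unless each color occurs equally often in both graphs. Whenever more than half of the possible edges between two distinct color classes of $G_1$ are present, exchange the edges and non-edges between these classes, and do the same in $G_2$. This does not affect the isomorphisms.

We claim that $G_1$ is now $8k^2$-thin, where $U$ is the union of the color classes of size at most $3k$. The same then holds for $G_2$, which has the same class sizes and the same degrees between classes, and Theorem~\ref{thm:thin} finishes the proof.

We argue in $G_1$ before the exchange. Each color class is a single vertex of $S$ or lies in an $S$-class, so degrees inside color classes are less than $k$. Let $C\ne D$ be color classes with $|C|>3k$, and let $c\in C$. Put $P=D\cap N(c)$ and $Q=D\setminus P$. After the exchange, $c$ has $\min\{|P|,|Q|\}$ neighbors in $D$. So suppose for a contradiction that $|P|,|Q|\ge 8k^2$.

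Let $C'=C\setminus N(c)$. Then $|C\setminus C'|<k$ and $|C'|>2k$. For $c'\in C'$, the sets $P\setminus N(c')$ and $Q\cap N(c')$ have the same size because the coloring is stable. This size is less than $2k^2$. Otherwise we could greedily pick $k$ vertices from each set so that all $2k$ are pairwise non-adjacent, since each pick rules out at most $k$ vertices of $D$. Together with $c$ and $c'$ they would violate (T2).

Thus every vertex of $C'$ is adjacent to more than three quarters of $P$ and less than one quarter of $Q$. By averaging, some vertex of $P$ has more than $\frac34|C'|$ neighbors in $C$, while some vertex of $Q$ has fewer than $\frac14|C'|+k<\frac34|C'|$. Both lie in $D$, which contradicts stability.
\end{proof}

The first of the four families is tame without any decomposition.

\begin{lemma}\label{lem:stars}
For every $t$ there is a $k$ such that all $(2K_{1,t},K_t)$-free graphs are $k$-tame.
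\end{lemma}

\begin{proof}
Condition (T2) is automatic for $k\ge t$. By Ramsey's theorem there is an $R$ such that $(K_{1,t},K_t)$-free graphs have maximum degree less than $R$. We show by induction on $j\le t$ that every $(2K_{1,t},K_j)$-free graph $G$ has a set $S$, of size bounded in terms of $t$ and $j$, whose classes have maximum degree less than $R$.

If $G$ is $K_{1,t}$-free, which includes the case $j=1$, take $S=\emptyset$. Otherwise let $H$ be an induced $K_{1,t}$. For each $v\in V(H)$ the graph $G[N(v)]$ is $K_{j-1}$-free, so induction provides a set $S_v$ for it. Let $S$ be the union of $V(H)$ and all the $S_v$. An $S$-class contained in some $N(v)$ lies within an $S_v$-class of $G[N(v)]$. Any other $S$-class is anticomplete to $H$ and hence $K_{1,t}$-free.
\end{proof}

\section{Forbidden forks and brooms}\label{sec:broom}

We now show that if a fork is forbidden, or a broom and the triangle are forbidden, then two large anticomplete stars force a split.

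\begin{lemma}\label{lem:broom}
If a prime graph is $F_t$-free or $(B_t,K_3)$-free, then it is $2K_{1,2t}$-free.
\end{lemma}

\begin{proof}
Suppose that $H$ and $H'$ are anticomplete induced copies of $K_{1,2t}$ with centers $h$ and $h'$. Delete $H$ and all its neighbors, and let $M$ be the component of the remaining graph that contains $H'$. Let $w\notin M$ have a neighbor $x\in M$. Then $w$ lies outside $H$ and has a neighbor in $H$. We show that $N(w)\cap M$ does not depend on $w$, so that $M$ and its complement form a split.

First, $w$ is adjacent to at least $t$ leaves of $H$. Otherwise let $L$ be a set of $t$ leaves not adjacent to $w$. If $w$ is not adjacent to $h$, it is adjacent to a leaf $\ell$, and $L$ together with the path $h\ell wx$ induces $B_t$, which contains $F_t$. If $w$ is adjacent to $h$, then $L$ and the path $hwx$ induce $F_t$. In a triangle-free graph any neighbor of $x$ in $M$ extends this fork to $B_t$.

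So $w$ is the center of an induced $K_{1,t}$ whose leaves are anticomplete to $M$. In the $F_t$-free case there is therefore no induced path $wxy$ with $x,y\in M$. As $M$ is connected, $N(w)\cap M=M$.

In the $(B_t,K_3)$-free case there is no induced path $wxyz$ with $x,y,z\in M$. The set $M\cap N(w)$ is independent, since there are no triangles. The set $M\setminus N(w)$ is independent as well. Otherwise, as $M$ is connected, it would contain an edge $yz$ such that $y$ has a neighbor $x\in M\cap N(w)$, and $wxyz$ would be an induced path. Finally, $w$ is not adjacent to $h'$. Otherwise, for a leaf $\ell$ of $H$ adjacent to $w$, the path $h'w\ell h$ and $t$ leaves of $H'$ would induce $B_t$. Hence $M$ induces a connected bipartite graph, and $N(w)\cap M$ is the side not containing $h'$.
\end{proof}

\begin{corollary}\label{cor:broom}
For fixed $t$, isomorphism of colored $(F_t,K_t)$-free graphs and of colored $(B_t,K_3)$-free graphs can be decided in polynomial time.
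\end{corollary}

\begin{proof}
We may assume $t\ge2$. By Lemmas~\ref{lem:broom} and~\ref{lem:stars}, the prime graphs in these classes are $k$-tame for a fixed $k$. Apply Theorem~\ref{thm:tame} and Lemma~\ref{lem:split}.
\end{proof}

\section{Forbidding $P_5$ and a clique}\label{sec:p5}

In this section we use primality to break a $P_5$-free graph into independent $S$-classes.

\begin{lemma}\label{lem:p5}
For every $t$ there is a $k$ such that all prime $(P_5,K_t)$-free graphs are $k$-tame.
\end{lemma}

\begin{proof}
For any set $S$ and distinct $S$-classes $X$ and $Z$, some vertex of $S$ is complete to one of them and anticomplete to the other. Since there is no induced $P_5$,
\begin{equation}\label{eq:2k2}
\text{no induced $2K_2$ has both of its edges between $X$ and $Z$.}
\end{equation}
It therefore suffices to find a set $S$ of bounded size whose classes are independent.

Start with any set $S$ of two vertices. Its classes are $K_t$-free. Suppose that all $S$-classes are $K_j$-free, where $j\ge3$. We enlarge $S$, keeping its size bounded, so that all classes become $K_{j-1}$-free. Fewer than $t$ such rounds prove the lemma.

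Let $X$ be an $S$-class, and let $M$ be a component of $G[X]$ with at least two vertices. As $M$ does not define a split, some $z\notin M$ has both a neighbor and a non-neighbor in $M$. Note that $z\notin S\cup X$. Choose an edge $ab$ of $M$ such that $z$ is adjacent to $a$ but not to $b$.

Let $M'$ be another such component of $G[X]$, with $z',a',b'$ chosen in the same way, and suppose that $z$ and $z'$ lie in the same $S$-class. The vertex $z$ is complete or anticomplete to $M'$, since otherwise $baz$ extends into $M'$ to an induced $P_5$. Likewise $z'$ is complete or anticomplete to $M$. In particular $z\ne z'$. Suppose that $z$ and $z'$ are non-adjacent.
\begin{itemize}
\item If $z$ is anticomplete to $M'$ and $z'$ to $M$, the edges $za$ and $z'a'$ contradict~\eqref{eq:2k2}.
\item If $z$ is complete to $M'$ and $z'$ to $M$, the edges $zb'$ and $z'b$ contradict~\eqref{eq:2k2}.
\item Otherwise, by symmetry, $z$ is complete to $M'$ and $z'$ is anticomplete to $M$. Then $baza'z'$ is an induced $P_5$.
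\end{itemize}
So $z$ and $z'$ are adjacent. As $G$ is $K_t$-free, $G[X]$ has fewer than $t2^{|S|}$ components with at least two vertices.

By Theorem~\ref{thm:bt} each of these components has a dominating set of size at most $\max\{t,3\}$. Add these sets to $S$, for all classes $X$. A clique on $j-1\ge2$ vertices in a new class would lie in one such component and be complete to a vertex of its dominating set. This would give a $K_j$ in an old class.
\end{proof}

\section{Triangle-free graphs without a broom and an isolated vertex}\label{sec:triangle}

The last family reduces to the previous results as follows.

\begin{lemma}\label{lem:triangle}
For every $t\ge2$ there is a $k$ such that every prime $(B_t\du K_1,K_3)$-free graph $G$ is $k$-tame, or is bipartite with a $B_t$-free bipartite complement.
\end{lemma}

\begin{proof}
If $G$ is $B_t$-free, Lemmas~\ref{lem:broom} and~\ref{lem:stars} apply. So let $K$ be the vertex set of an induced $B_t$. Every vertex of $G$ has a neighbor in every induced $B_t$. We will use the following consequence.

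\medskip\noindent\emph{Claim.} Let $u,u'$ have a common neighbor $w$, and let $Y$ be an independent set containing no neighbor of $w$. Suppose that $Y$ contains $t$ vertices adjacent to $u$ but not to $u'$, and a vertex $y$ adjacent to $u'$ but not to $u$. Then every vertex of $Y$ is adjacent to $u$ or $u'$.

\medskip\noindent Indeed, the $t$ vertices and the path $uwu'y$ induce $B_t$, and only $u$ and $u'$ in this broom can have neighbors in $Y$.

Let $J$ be the bipartite graph with vertices $c_1,\dots,c_5$ on one side and disjoint sets $L_1,\dots,L_5$ of size $2t$ on the other, where $c_i$ is complete to $L_j$ for $j\ne i$ and anticomplete to $L_i$.

\medskip\emph{(The case $J\le G$.)} For distinct $i,j,l$, the vertices $c_i$ and $c_j$ induce a $B_t$ together with any $t$ vertices of $L_j$, any one vertex of $L_l$ and any one vertex of $L_i$. Let $A$ be the set of vertices of $G$ adjacent to some $c_i$, and let $A'=V(G)\setminus A$.

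A vertex of $A$ adjacent to $c_1$, say, has no neighbor in $L_2\cup\dots\cup L_5$. Since it has a neighbor in each of the brooms above, it is adjacent to at least one of any two of $c_2,\dots,c_5$. So each vertex of $A$ is adjacent to at least four of the $c_i$, and any two vertices of $A$ have a common neighbor.

A vertex of $A'$ cannot have $t$ non-neighbors in each of three sets $L_i$, or it would have no neighbor in one of the brooms. So for any two vertices of $A'$ there is an $L_i$ in which both have more than $t$ neighbors, and they too have a common neighbor.

As $G$ is triangle-free, $(A,A')$ is a bipartition. Suppose the bipartite complement contains an induced $B_t$ with path $hx_1x_2x_3$. Then $u=x_2$ and $u'=h$ lie on the same side and have a common neighbor in $G$. Let $Y$ be the other side. In $G$, the $t$ leaves at $h$ are adjacent to $u$ but not to $u'$, the vertex $x_3$ is adjacent to $u'$ but not to $u$, and $x_1$ is adjacent to neither. This contradicts the claim.

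\medskip\emph{(The case $J\not\le G$.)} Each $K$-class is complete to a vertex of $K$ and hence independent. So (T1) holds for every $S\supseteq K$.

Consider an ordered pair $(X,Y)$ of $K$-classes with an edge between them. A vertex $w\in K$ that is complete to $X$ is anticomplete to $Y$, since there are no triangles. Let $G'$ be the bipartite complement of $G[X\cup Y]$. By a \emph{star} we mean a $K_{1,2t}$ in $G'$ with center in $X$. By the claim,
\begin{equation}\label{eq:centers}
\text{the centers of two stars that are anticomplete in $G'$ have no common neighbor in $G'$.}
\end{equation}
Choose a largest family $\mathcal F_{X,Y}$ of stars that are pairwise anticomplete in $G'$. It has at most four members, because $J\not\le G$. Let $S$ consist of $K$ and the vertices of all these families. Its size is bounded in terms of $t$.

Suppose that an induced $2K_{1,2t}$ of $G$ has its centers $u,u'$ in one $S$-class and its leaves in one $S$-class. Let $X$ and $Y$ be the $K$-classes containing the centers and the leaves. In the corresponding graph $G'$, the same vertices form two anticomplete stars, with the leaf sets exchanged. These stars are disjoint from $S$.

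In $G'$, a leaf of a member of $\mathcal F_{X,Y}$ is adjacent to both or neither of $u,u'$, and so to neither by~\eqref{eq:centers}. The center of a member is adjacent to all or none of the $4t$ leaves, and by~\eqref{eq:centers} at most one center is adjacent to all. Removing at most one member from $\mathcal F_{X,Y}$ and adding the two new stars thus gives a larger family. This contradiction proves (T2).
\end{proof}

We can now collect the algorithmic results.

\begin{theorem}\label{thm:easy}
For fixed $t$, isomorphism can be decided in polynomial time on each of the classes of $(2K_{1,t},K_t)$-free, $(F_t,K_t)$-free, $(P_5,K_t)$-free and $(B_t\du K_1,K_3)$-free graphs.
\end{theorem}

\begin{proof}
We may assume $t\ge2$, and by Lemma~\ref{lem:split} it suffices to compare colored prime graphs $G_1,G_2$. The first and third classes are covered by Lemmas~\ref{lem:stars} and~\ref{lem:p5} with Theorem~\ref{thm:tame}, and the second by Corollary~\ref{cor:broom}.

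For the fourth class, test whether $G_1$ is bipartite with a $B_t$-free bipartite complement. If it is not, then it is $k$-tame by Lemma~\ref{lem:triangle}, and Theorem~\ref{thm:tame} applies. If it is, reject unless the same holds for $G_2$. Being connected, both graphs have unique bipartitions. Record the sides in the colors, trying both orders for $G_2$, and compare the bipartite complements by Corollary~\ref{cor:broom}.
\end{proof}

\section{Completing the case distinction}\label{sec:cases}

It remains to check that Theorems~\ref{thm:hard} and~\ref{thm:easy} leave only finitely many pairs with a complete graph.

\begin{lemma}\label{lem:clique}
Isomorphism of $(H,K_n)$-free graphs is polynomial-time solvable or isomorphism complete, except possibly when $n=3$ and $|V(H)|\le7$, or when $n=4$ and $H=B_2$.
\end{lemma}

\begin{proof}
The case $n\le2$ is trivial. Let $n\ge3$, and assume that the class is not isomorphism complete and is not one of the exceptions. We show that for large $t$ it is contained in a class from Theorem~\ref{thm:easy}. By Theorem~\ref{thm:hard}(a), $H$ is a forest of subdivided stars, and so is its bipartite complement $H'$ with respect to some bipartition $(P,Q)$ with $|P|\le|Q|$.

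\medskip\emph{(The case $n=3$.)} Counting the edges of the two forests gives $|P||Q|\le2(|P|+|Q|-1)$, that is, $(|P|-2)(|Q|-2)\le2$. Since $|P|+|Q|\ge8$, we get $|P|\le2$. If $|P|\le1$, then $H\le2K_{1,t}$. So let $P=\{u,v\}$.

Neither $H$ nor $H'$ has a $4$-cycle. Hence at most one vertex of $Q$ is adjacent to both $u$ and $v$, and at most one is adjacent to neither. If there is no vertex of either kind, then $H\le2K_{1,t}$. Otherwise $u$ and $v$ have a common neighbor in $H$ or in $H'$, and they cannot both have degree at least $3$ in that graph. So one of them, say $v$, has at most one neighbor in $H$ that it does not share with the other. Then $H\le B_t\du K_1$, with $u$ as $h$ and $v$ as $x_2$.

\medskip\emph{(The case $n\ge4$.)} By Theorem~\ref{thm:hard}(b), $H$ contains neither $P_4\du K_1$ nor $2K_2\du K_1$. If $H$ is $P_4$-free, its components are stars or single vertices. Then at most one component has an edge, or there are only two components, and so $H\le2K_{1,t}$.

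If $H$ contains $P_4$, it is connected. It is also $P_6$-free, because $P_4\du K_1\le P_6$. So if $H$ is a path, then $H\le P_5$. Otherwise $H$ consists of at least three paths issuing from a center. Exactly one of these has more than one edge, since two would give $P_4\du K_1$, and that one has at most three edges. Thus $H=F_s$ or $H=B_s$ for some $s\ge2$. Forks are covered by Theorem~\ref{thm:easy}. Brooms are ruled out by Theorem~\ref{thm:hard}(c) if $n\ge5$, and by Theorem~\ref{thm:hard}(d) if $n=4$ and $s\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ks} we may assume that $H_2$ is basic. Complementing all graphs does not change the complexity, so we may assume that $H_2$ is complete or the paw. If it is complete, Lemma~\ref{lem:clique} applies, since in its exceptional cases both graphs have at most seven vertices.

If $H_2$ is the paw, then $H_1$ has at least eight vertices, and Lemma~\ref{lem:clique} applies to the subclass of $(H_1,K_3)$-free graphs. If this subclass is isomorphism complete, so is the whole class. Otherwise the subclass has a polynomial-time algorithm, and we compare the inputs component by component. By Theorem~\ref{thm:paw}, each component lies in the subclass or is complete multipartite, and in the latter case it is determined by the sizes of its parts.
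\end{proof}

\section{Conclusion}

When one of the two forbidden graphs is complete, the tractable side of the dichotomy needs only the split decomposition, bipartite complementation, color refinement after boundedly many individualizations, and Luks' theorem for bounded degree. Our arguments do not decide the small pairs left open in~\cite{BBDJPP}. One of these is the pair $(B_2,K_4)$ from Lemma~\ref{lem:clique}. Whether the dichotomy extends to every finite set of forbidden induced subgraphs, as conjectured in~\cite{S}, is also not addressed here.

\end{document}
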